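\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\mathrm{id}}
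\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\biota{\overline{\iota}}
\newcommand\tpi{\widetilde{\pi}}

\title[Goldman-type theorems]
{Goldman-type theorems for subfactors arising from doubly transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider subfactors whose principal graph is that of the group-subgroup subfactor of a doubly transitive permutation group $G$. We show that such a subfactor is itself a group-subgroup subfactor when $G$ is a symmetric or alternating group, one of the Mathieu groups $M_{12}$, $M_{23}$, $M_{24}$, an almost simple group of Lie rank one, or a one-dimensional semilinear affine group. In particular this holds for the Suzuki, unitary, and Ree groups.

For an arbitrary doubly transitive group we reach the same conclusion from the fusion rules of the principal even part. The group is recovered from one minimal projection in the tube algebra.
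\end{abstract}

\maketitle

\section{Introduction}
In 1959 Goldman showed that every inclusion of factors of index two is a crossed product by $\Z_2$ \cite{Gol}. More generally, let $\Gamma$ be a finite transitive permutation group with point stabilizer $\Gamma_0$. An outer action of $\Gamma$ on a factor $R$ gives the group-subgroup subfactor
$$N=R\rtimes\Gamma_0\subset M=R\rtimes\Gamma,$$
and we say that a subfactor of this form \emph{comes from} $\Gamma$. Its principal graph records induction and restriction between the one-point and two-point stabilizers \cite{KY}. A Goldman-type theorem asserts that every subfactor with a given such graph comes from a permutation group.

A principal graph carries very little of the standard invariant, and such a theorem can fail. For the dihedral group of order eight acting on four points the graph is $D_6^{(1)}$, and it is shared by subfactors which do not come from groups \cite{IK}.

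Goldman-type theorems were proved for index three in \cite{I92}, for the graph $E_6^{(1)}$ in \cite{Hong}, and for $A_5$ acting on five points in \cite{IMPPS}. The strongest results we know of are due to Izumi \cite{I22}. He treats all Frobenius groups, the sharply $k$-transitive groups for $k=2,3,4$, and $PSL_2(r)$ acting on the projective line. To our knowledge the problem has remained open for the other doubly transitive groups. These include the Suzuki groups, which are the remaining Zassenhaus groups, as well as $M_{12}$ and all large symmetric and alternating groups.

In this paper we approach the problem through the Drinfeld center. In \cite{GI}, Grossman and Izumi studied the center of a generalized Haagerup category by first decomposing the corner $\cA_0$ of the tube algebra, and then counting dimensions to see what the rest of the center can look like. One of the simple objects found in this way, denoted there by $\tpi$, comes from the projection in $\cA_0$ which averages over the pointed subcategory and is orthogonal to the trivial one. We also work with $\cA_0$, and our object $\tpi$ is analogous to theirs, with the pointed subcategory replaced by the expected copy of $\Rep\Gamma_0$. A dimension count leaves $\tpi$ no room outside this subcategory, and it follows that $\tpi$ generates the representation category of a group. This leads to our first main result.

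\begin{theorem}\label{main1}
Let $G$ be any doubly transitive permutation group, and let $N\subset M$ be a finite depth inclusion of type III factors. Suppose that the fusion ring of the principal even part, together with the class of the dual canonical endomorphism, is isomorphic to that of the group-subgroup subfactor of $G$. Then $N\subset M$ comes from a doubly transitive group of the same degree and order as $G$.
\end{theorem}

A principal graph does not determine the fusion rules in general, so more is needed for a Goldman-type theorem. We supply this for the following groups.

\begin{theorem}\label{main2}
Let $G$ be one of the following doubly transitive groups.
\begin{itemize}
\item[(1)] A group with $S\leq G\leq\Aut(S)$, where $S$ is one of the simple groups $PSL_2(r)$, $PSU_3(r)$, $Sz(r)$, ${}^2G_2(r)$, in its natural action.
\item[(2)] A doubly transitive subgroup of $A\Gamma L_1(q)$.
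\item[(3)] $S_q$ with $q\geq6$, $A_q$ with $q\geq7$, $M_{12}$, $M_{23}$, or $M_{24}$, in its natural action.
\end{itemize}
Then every inclusion of type III factors with the same principal graph as the group-subgroup subfactor of $G$ comes from a doubly transitive group of the same degree and order as $G$. In case $(3)$ this group is $G$.
\end{theorem}

Together with the sharply $4$-transitive groups $S_4$, $S_5$, $A_6$, $M_{11}$ of \cite{I22}, this settles the problem for all $4$-transitive groups. Case (2) contains every solvable doubly transitive group outside six exceptional degrees \cite{Hup}. Apart from Lemma \ref{recognition}, our arguments take place in the standard invariant, so for factors of any type they identify the standard invariant.

We do not prove the graph version for every doubly transitive group. The groups not covered are the projective linear groups of dimension at least three, the groups $Sp_{2k}(2)$, the remaining affine groups, and finitely many exceptional actions. For these we only have Theorem \ref{main1}. We also do not discuss the uniqueness of $R$.

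Some of our ingredients have appeared in other settings. The description of the summands of the induced unit object is due to Ostrik \cite{Ost}. When only one simple object lies outside the subcategory, the character of Lemma \ref{character} is the one studied by Dong and Schopieray \cite{DS}. Dong, Palcoux, and Wang \cite{DPW} use Tannakian subcategories and doubly transitive groups for the near-Tambara--Yamagami fusion rules. The analysis of a univalent vertex in Section \ref{four} is in the spirit of the triple point obstructions of \cite{Jones,MPPS}.

The paper is organized as follows.

In Section \ref{prelim} we fix notation and collect the facts we need about $Q$-systems, Drinfeld centers, and principal graphs.

In Section \ref{center} we construct $\tpi$, recover the group from it, and prove Theorem \ref{main1}.

In Section \ref{rankone} we derive the necessary fusion rules from the graph for the groups in (1) and (2).

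In Section \ref{four} we treat the groups in (3), by building the flip of the permutation representation inside the standard invariant.

\section{Preliminaries}\label{prelim}

\subsection{Subfactors and $Q$-systems}
Our references are \cite{BKLR} for endomorphisms and $Q$-systems, and \cite{EGNO} for fusion categories. Let $N\subset M$ be an irreducible finite depth inclusion of type III factors, with inclusion map $\iota$. We write $(\alpha,\beta)$ for an intertwiner space and $d(\alpha)$ for the dimension. We set
$$\theta=\biota\iota\in\End(N),\qquad\gamma=\iota\biota\in\End(M).$$
These generate unitary fusion categories $\cC_N$ and $\cC_M$ with a common global dimension $\Lambda$, and we call $\cC_N$ the principal even part. Let $\cM$ be the category generated by the summands of $\iota\xi$ for $\xi\in\cC_N$. The principal graph has even vertices $\Irr(\cC_N)$, odd vertices $\Irr(\cM)$, and $\dim(\iota\xi,\zeta)$ edges joining $\xi$ to $\zeta$. Isomorphisms of principal graphs are required to preserve the vertex $\id$.

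The object $\gamma$ is a $Q$-system. We normalize its multiplication $m$ and unit $e$ by $mm^*=1$ and $e^*e=d(\gamma)$. Then $\ev=e^*m$ and $\coev=m^*e$ are standard duality morphisms. The map $\xi\mapsto\iota\xi\biota$ identifies $\cC_N$ with the $\gamma$-bimodules in $\cC_M$, and $\zeta\mapsto\zeta\biota$ identifies $\cM$ with the right $\gamma$-modules. In this picture $\xi\mapsto\iota\xi$ forgets the left action, and $\beta\iota$ is the free module $\beta\gamma$. In the same way, $\cC_M$ is the category of $\theta$-bimodules in $\cC_N$.

If a $Q$-system has the form $\id\oplus\beta$ with $\beta$ irreducible and $d(\beta)>1$, then its multiplication has a non-zero component in $(\beta^2,\beta)$. Indeed, otherwise associativity gives $\ev_\beta\otimes1=1\otimes\ev_\beta$ on $\beta^3$, which forces $d(\beta)=1$.

A tensor functor $\cA\to\cB$ of fusion categories is dominant if every simple object of $\cB$ occurs in its image. For unitary categories this implies $\dim\cB\leq\dim\cA$, with equality only for an equivalence \cite[Section 6.3]{EGNO}.

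The following standard lemma reduces our problem to one about $\cC_M$.

\begin{lemma}\label{recognition}
Let $\Gamma$ be a transitive permutation group on a finite set $\Omega$. Suppose that there is a tensor equivalence $\Rep\Gamma\to\cC_M$ taking the algebra $C(\Omega)$ to an algebra isomorphic to $\gamma$. Then $N\subset M$ comes from $\Gamma$.
\end{lemma}

\begin{proof}
By \cite{Reu} and \cite[Chapter 3]{BKLR}, we may take the equivalence and the algebra isomorphism to be unitary. The $Q$-system $C(\Gamma)$ in $\cC_M$ defines a subfactor $R\subset M$ with $M=R\rtimes\Gamma$, and its sub-$Q$-system $C(\Omega)$ corresponds to the intermediate subfactor $R\rtimes\Gamma_0$. A $Q$-system in $\End(M)$ determines its subfactor up to inner conjugacy \cite{Longo}. So after conjugating $R$ we have $N=R\rtimes\Gamma_0$.
\end{proof}

\subsection{The Drinfeld center and the tube algebra}
The centers of $\cC_N$ and $\cC_M$ are equivalent, and we denote both by $\cZ$. It is a modular tensor category of dimension $\Lambda^2$, with forgetful functors $F_N$ and $F_M$. For $V\in\cZ$ we have
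\begin{equation}\label{morita}
F_M(V)\iota\cong\iota F_N(V).
\end{equation}
More precisely, $F_M(V)$ is the $\theta$-bimodule $F_N(V)\theta$, and $F_N(V)$ is the $\gamma$-bimodule $F_M(V)\gamma$. In both cases the left action is defined by the half-braiding of $V$ (see \cite{Sch} and \cite[Section 7.16]{EGNO}).

The corner $\cA_0$ of the tube algebra of $\cC_N$ is the complexified fusion ring \cite{I00}. A one-dimensional representation $\chi$ of it gives a minimal central projection of $\cA_0$, and hence a simple object $\tpi\in\cZ$. Put $\pi=F_N(\tpi)$ and
$$f=\sum_{\xi\in\Irr(\cC_N)}|\chi(\xi)|^2.$$
Then \cite[Section 2.3, Theorems 2.5 and 2.13]{Ost} show
\begin{equation}\label{ostrik}
d(\pi)=\frac{\Lambda}{f},\quad\dim(\id,\pi)=1,\quad T_{\tpi,\tpi}=1,\quad S_{\tpi,V}=\frac{\chi(F_N(V))}{f}.
\end{equation}
The object $\tpi$ is the unit only when $\chi$ is the dimension function.

Two simple objects $V,W$ centralize each other if and only if $S_{V,W}=d(V)d(W)/\Lambda$. A fusion subcategory $\cE\subset\cZ$ and its centralizer satisfy $\dim\cE\dim\cE'=\Lambda^2$ \cite{Mug}. A unitary symmetric tensor category with conjugates, simple unit, and trivial twist is the representation category of a compact group \cite{DR}.

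\subsection{Principal graphs of doubly transitive groups}
Let $G$ be doubly transitive of degree $q=n+1$. Let $H$ be the stabilizer of a point, and let $K\subset H$ be the stabilizer of a second point. We write $\Ind$ and $\Res$ for induction and restriction between $K$ and $H$.

Suppose that $N\subset M$ has the principal graph of the group-subgroup subfactor of $G$. By \cite{KY}, we can label the even vertices by $\xi_\lambda$ and $\eta_\tau$, and the odd vertices by $\zeta_\lambda$, where $\lambda\in\Irr(H)$ and $\tau\in\Irr(K)$, so that $\xi_1=\id$ and
\begin{equation}\label{graph}
\iota\xi_\lambda\cong\zeta_\lambda,\qquad\iota\eta_\tau\cong\bigoplus_\lambda[\Ind\tau:\lambda]\,\zeta_\lambda.
\end{equation}
We say that a direct sum of objects $\xi_\lambda$ has \emph{type I}, and that a direct sum of objects $\eta_\tau$ has \emph{type II}. Put $\sigma=\eta_1$. Frobenius reciprocity and the Perron--Frobenius theorem give $\theta\cong\id\oplus\sigma$ and
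\begin{equation}\label{rules}
\sigma\xi_\lambda\cong\bigoplus_\tau[\Res\lambda:\tau]\,\eta_\tau,\qquad d(\xi_\lambda)=\dim\lambda,\qquad d(\eta_\tau)=n\dim\tau.
\end{equation}
In particular $\Lambda=|H|+n^2|K|=|G|$. Every $\beta\in\cC_M$ has integer dimension, since $\beta\iota$ is a sum of objects $\zeta_\lambda$ and $d(\zeta_\lambda)=d(\iota)\dim\lambda$.

In the group-subgroup subfactor itself, the objects of type I form the subcategory $\Rep H$. For an arbitrary subfactor with this graph, the graph does not tell us the products $\xi_\lambda\xi_{\lambda'}$.

\section{Recovering the group from the center}\label{center}
In this section we do not assume that a group is given. We assume that $\theta\cong\id\oplus\sigma$ with $\sigma$ irreducible, and we put $n=d(\sigma)$. Since $\dim(\gamma,\gamma)=\dim(\theta,\theta)$, we also have $\gamma\cong\id\oplus\gamma_1$ with $\gamma_1$ irreducible of dimension $n$.

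For a fusion subcategory $\cD\subset\cC_N$, let
$$\omega_\cD=\sum_{\xi\in\Irr(\cD)}d(\xi)[\xi],$$
and let $\omega=\omega_{\cC_N}$. We fix a subcategory $\cD$ satisfying
\begin{equation}\label{H1}
[\theta]\omega_\cD=\omega,
\end{equation}
\begin{equation}\label{H2}
d(\eta)\geq n\quad\text{for every simple }\eta\notin\cD.
\end{equation}
Eq.(\ref{H1}) says that $[\sigma]\omega_\cD=\omega-\omega_\cD$. Thus $\sigma\notin\cD$ and $\Lambda=(n+1)\dim\cD$.

We begin by finding a character of $\cA_0$.

\begin{lemma}\label{character}
For simple objects $\xi\in\cD$ and $\eta\notin\cD$, set
$$\chi(\xi)=d(\xi),\qquad\chi(\eta)=-\frac{d(\eta)}{n}.$$
Then $\chi$ is a character of the fusion ring, and $f=\Lambda/n$.
\end{lemma}

\begin{proof}
The simple objects outside $\cD$ span a right module over the fusion ring of $\cD$. By Eq.(\ref{H1}), each of them occurs in $\sigma\xi$ for some $\xi\in\cD$. So right multiplication by $\omega_\cD$ on this module is a matrix with strictly positive entries. Since $\omega_\cD^2=(\dim\cD)\omega_\cD$, the Perron--Frobenius theorem shows that this matrix has rank one. Comparing dimensions, we get
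$$[\eta]\omega_\cD=\frac{d(\eta)}{n}[\sigma]\omega_\cD=\frac{d(\eta)}{n}(\omega-\omega_\cD).$$
We also have $[\xi]\omega_\cD=d(\xi)\omega_\cD$. Thus $\C\omega_\cD+\C\omega$ is a left ideal, and the fusion ring acts by $\chi$ on its quotient by $\C\omega$. Finally,
$$f=\dim\cD+\frac{n\dim\cD}{n^2}=\frac{\Lambda}{n}.\qedhere$$
\end{proof}

Let $\tpi$ be the corresponding simple object of $\cZ$, which is not the unit. Let $\cE\subset\cZ$ be the fusion subcategory it generates.

\begin{lemma}\label{tannakian}
The object $\pi$ belongs to $\cD$. The category $\cE$ is braided equivalent to $\Rep\Gamma$ for a finite group $\Gamma$ with $|\Gamma|\leq\Lambda$.
\end{lemma}

\begin{proof}
By Eq.(\ref{ostrik}), the object $\pi$ has dimension $n$ and contains $\id$. Its other summands have total dimension $n-1$, so by Eq.(\ref{H2}) they all lie in $\cD$. Hence $\chi(\pi)=n$, and
$$S_{\tpi,\tpi}=\frac{n}{f}=\frac{d(\pi)^2}{\Lambda}.$$
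So $\tpi$ centralizes itself, and $\cE$ is symmetric. The twist is trivial on the generator $\tpi$, and therefore on all of $\cE$. Thus $\cE\simeq\Rep\Gamma$. Since $\cE\subset\cE'$, we have $|\Gamma|^2\leq\Lambda^2$.
\end{proof}

Next we look at the same object from the other even part.

\begin{lemma}\label{otherside}
We have $F_M(\tpi)\cong\gamma_1$.
\end{lemma}

\begin{proof}
Since $\pi\in\cD$ and $\sigma\notin\cD$, Eq.(\ref{morita}) gives
$$\dim(\gamma,F_M(\tpi))=\dim(\iota,\iota\pi)=\dim(\theta,\pi)=1.$$
So $F_M(\tpi)$ contains $\id$ or $\gamma_1$. As it has dimension $n$, it suffices to show that it does not contain $\id$.

A non-zero element of $(\id,F_M(\tpi))$ is a non-zero $\theta$-bimodule map $\theta\to\pi\theta$. The space of right module maps $\theta\to\pi\theta$ has dimension $\dim(\id,\pi\theta)=1$, so it is spanned by $t\otimes1_\theta$, where $t$ spans $(\id,\pi)$. Suppose that this is also a left module map. Composing with the unit of $\theta$, we see that the half-braiding $\pi\theta\to\theta\pi$ takes $t\otimes1_\theta$ to $1_\theta\otimes t$. Since $\theta$ generates $\cC_N$, the same then holds with any object in place of $\theta$. Thus $t$ is a non-zero morphism from the unit to $\tpi$ in $\cZ$, which is a contradiction.
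\end{proof}

\begin{theorem}\label{recover}
Assume that $\theta\cong\id\oplus\sigma$ with $\sigma$ irreducible, and that $\cD$ satisfies Eq.(\ref{H1}) and Eq.(\ref{H2}). Then $N\subset M$ comes from a doubly transitive group of degree $n+1$ and order $\Lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{otherside}, the functor $F_M:\cE\to\cC_M$ is dominant. Since $\dim\cE\leq\Lambda$, it is an equivalence. We may therefore regard $\gamma$ as a semisimple algebra with an action of $\Gamma$. As a representation it is $\C\oplus W$, where $W=\tpi$ is irreducible, non-trivial, faithful, and of dimension $n$. The half-braiding of $W$ with $\gamma$ is the braiding of $\cE$, which is the flip.

Since $(\id,\pi)\neq0$, there is a non-zero $\Gamma$-equivariant bimodule map $\gamma\to W\otimes\gamma$. The image of $1$ is a non-zero invariant vector in $W\otimes Z(\gamma)$, where $Z(\gamma)$ is the center of the algebra $\gamma$. So $Z(\gamma)$ contains both $\C$ and $W^*$, and hence $Z(\gamma)=\gamma$. It follows that $\gamma=C(\Omega)$ for a faithful $\Gamma$-set $\Omega$. The action is doubly transitive because $W$ is irreducible and non-trivial. Now Lemma \ref{recognition} applies.
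\end{proof}

\begin{cor}\label{closed}
Suppose that $N\subset M$ has the principal graph of a doubly transitive group $G$, and that products of objects of type I have type I. Then $N\subset M$ comes from a doubly transitive group of the same degree and order as $G$.
\end{cor}

\begin{proof}
The objects of type I form a fusion subcategory $\cD$. Eq.(\ref{H2}) holds by Eq.(\ref{rules}). So does Eq.(\ref{H1}), since
$$[\sigma]\omega_\cD=\sum_\tau\sum_\lambda\dim\lambda\,[\Res\lambda:\tau]\,[\eta_\tau]=\sum_\tau n\dim\tau\,[\eta_\tau].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The hypotheses of Theorem \ref{recover} concern only the fusion ring of $\cC_N$ and the class $[\theta]$. By the previous proof they hold for the group-subgroup subfactor of $G$, with $\cD=\Rep H$. Hence they hold for $N\subset M$.
\end{proof}

\begin{remark}
In Theorem \ref{recover}, Eq.(\ref{H2}) can be replaced by the assumption that the index is an integer. Let $a$ be the dimension of the part of $\pi$ lying in $\cD$, so that $1\leq a\leq n$. Since $\chi(\pi)=a-1+a/n$, the number $a/n$ is a non-zero algebraic integer. All of its conjugates have absolute value at most $a/n$, so $a=n$.
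\end{remark}

\section{Groups of Lie rank one and semilinear groups}\label{rankone}
We now assume only that $N\subset M$ has the principal graph of $G$. The next lemma gives conditions under which the hypothesis of Corollary \ref{closed} is automatic.

\begin{lemma}\label{split}
Assume the following.
\begin{itemize}
\item[(a)] No irreducible representation of $H$ has degree divisible by $n$.
\item[(b)] The subgroup $K$ has a normal complement in $H$, and $(\dim\tau)^2<2n$ for every $\tau\in\Irr(K)$.
\end{itemize}
Then products of objects of type I have type I.
\end{lemma}

\begin{proof}
By (a), a simple object has type II if and only if $n$ divides its dimension. So the two types are preserved by conjugation, and by multiplication with invertible objects. If $\xi$ and $\xi'$ have type I, then $\sigma\overline{\xi'}$ has type II by Eq.(\ref{rules}), and so
\begin{equation}\label{nosigma}
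\dim(\xi\xi',\sigma)=\dim(\xi,\sigma\overline{\xi'})=0.
\end{equation}

By (b), each $\tau\in\Irr(K)$ extends to $H$. Let $\delta_\tau$ be the object of type I labeled by such an extension. Then $\eta_\tau\cong\sigma\delta_\tau$, and
\begin{equation}\label{shift}
\dim(\xi\xi',\eta_\tau)=\dim(\xi\xi'\overline{\delta_\tau},\sigma).
\end{equation}
By Eq.(\ref{nosigma}), it is enough to show that $\xi'\overline{\delta_\tau}$ has type I for every $\tau$ and every $\xi'$ of type I.

This is clear when $\dim\tau=1$, since $\delta_\tau$ is then invertible. Thus a product of two objects of type I contains no $\eta_\tau$ of dimension $n$. For arbitrary $\tau$ and $\tau'$, the object $\delta_{\tau'}\delta_\tau$ has dimension less than $2n$, so it has type I. Therefore $\eta_{\tau'}\delta_\tau\cong\sigma\delta_{\tau'}\delta_\tau$ has type II, and
$$\dim(\xi'\overline{\delta_\tau},\eta_{\tau'})=\dim(\xi',\eta_{\tau'}\delta_\tau)=0.\qedhere$$
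\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} in cases $(1)$ and $(2)$]
By Corollary \ref{closed}, it suffices to show that the objects of type I are closed under products.

(1) Write $r=p^j$. For the four families we have $n=r$, $r^3$, $r^2$, $r^3$ respectively, and $H=U\rtimes K$ with $|U|=n$. The group $K$ has a cyclic normal subgroup of order prime to $p$, whose index $h$ divides $2j$ in the unitary case and divides $j$ otherwise (see \cite[Chapter 7]{DM}).

The irreducible representations of $K$ have degree at most $h$. Since $j^2<2^{j+1}$ and $4j^2\leq8^j$, we have $h^2<2n$, which gives (b).

Let $h_p$ be the $p$-part of $h$, which is also the $p$-part of $|K|$. Then $h_p^2\leq n$. In the unitary case this follows from $4j^2\leq8^j$, and in the other cases $h_p=p^a$ with $2a\leq p^a\leq j$. By Clifford theory, the degree of an irreducible representation of $H$ is the product of a divisor of $|K|$ and the degree of an irreducible representation of $U$. The latter is less than $\sqrt{n}$. So the $p$-part of the degree is less than $n$, which gives (a).

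(2) Write $q=p^j$. The group $H$ has an abelian normal subgroup $H\cap\F_q^\times$ of index dividing $j$, so its irreducible representations have degree at most $j$. If $j^2<n$, a product of two simple objects of type I is too small to contain any $\eta_\tau$. The only other cases are $q=2,4,8,16$. For $q=2$ the group $H$ is trivial. In the other three cases $n$ is coprime to $j$, so $H=\F_q^\times\rtimes K$ with $K$ cyclic. Since $j<n$, Lemma \ref{split} applies.
\end{proof}

\begin{example}
Let $G=Sz(8)$, which has degree $65$. Then $H$ has order $448$ and $K=\Z_7$. The objects of type I are seven invertible objects, one object of dimension $7$, and two of dimension $14$. There are seven objects of type II, all of dimension $64$. Here $\tpi$ turns out to be the Steinberg representation.
\end{example}

\section{Four-fold transitive groups}\label{four}
In this section $G$ is one of the groups in Theorem \ref{main2}(3), and $N\subset M$ has the principal graph of $G$. Lemma \ref{split} does not apply here. Instead, we construct directly the half-braiding that $\tpi$ should have with itself, and show that it is a symmetry.

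Since $G$ is $4$-transitive, we have $\Ind1=1\oplus\lambda_1$ and $\Res\lambda_1=1\oplus\tau_1$ with $\lambda_1$ and $\tau_1$ irreducible. Let $\rho=\xi_{\lambda_1}$. Eq.(\ref{graph}) and Eq.(\ref{rules}) give
\begin{equation}\label{depth4}
\iota\sigma\cong\iota\oplus\iota\rho,\qquad\sigma\rho\cong\sigma\oplus\eta_{\tau_1},\qquad\sigma^2\cong\id\oplus\rho\oplus\sigma\oplus\eta_{\tau_1}.
\end{equation}
The four summands of $\sigma^2$ have the distinct dimensions $1$, $n-1$, $n$, $n(n-2)$, so they are self-conjugate.

We have $\dim(\id,\gamma^k)=\dim(\id,\theta^k)$ for all $k$, and hence $\dim(\id,\gamma_1^k)=\dim(\id,\sigma^k)$. Thus $\dim(\id,\gamma^4)=15$, and
$$\gamma_1^2\cong\id\oplus\gamma_1\oplus\beta_1\oplus\beta_2$$
with four mutually inequivalent simple summands.

\subsection{The flip}
We regard $\cC_N$ as the category of $\gamma$-bimodules in $\cC_M$. By Eq.(\ref{graph}), forgetting the left action is an equivalence from the objects of type I onto $\cM$. Consequently every right $\gamma$-module has a unique left action making it a bimodule of type I, and every right module map respects these left actions.

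For $\beta\in\cC_M$, the left action on the free module $\beta\gamma$ has the form $(1\otimes m)(u_\beta\otimes1)$ for a unique $u_\beta\in(\gamma\beta,\beta\gamma)$. The axioms of a left action say that
\begin{equation}\label{action}
u_\beta(e\otimes1)=1\otimes e,\qquad u_\beta(m\otimes1)=(1\otimes m)(u_\beta\otimes1)(1\otimes u_\beta).
\end{equation}
We have $u_\id=1$. For $t\in(\beta,\beta')$, the morphism $t\otimes1$ is a right module map, and so
\begin{equation}\label{natural}
u_{\beta'}(1\otimes t)=(t\otimes1)u_\beta.
\end{equation}
We put $u=u_\gamma$, and we write $\Theta\in\cC_N$ for the bimodule $\gamma\gamma$ of type I. Since $\iota\Theta\cong\gamma\iota=\iota\theta$, Eq.(\ref{depth4}) shows that $\Theta\cong\id\oplus\id\oplus\rho$. The multiplication $m:\gamma\gamma\to\gamma$ is a right module map, and hence a bimodule map. This gives
\begin{equation}\label{comm}
mu=m.
\end{equation}

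\begin{lemma}\label{unitary}
The morphism $u$ is unitary, and its partial trace is the identity.
\end{lemma}

\begin{proof}
Let $w\in(\iota\Theta,\gamma\iota)$ be the unitary identifying the two right modules, and let $w'\in(\Theta\biota,\biota\gamma)$ be its image under Frobenius reciprocity. By the definition of $u$,
$$u=(w\otimes1_{\biota})(1_\iota\otimes w'^*).$$
Decompose $\Theta$ into its three simple summands $\alpha_k$. The components $w_k\in(\iota\alpha_k,\gamma\iota)$ of $w$ are isometries with orthogonal ranges. Each $\alpha_k$ is self-conjugate, so $\alpha_k\biota$ is irreducible and has the same dimension as $\iota\alpha_k$. Moreover $\rho\biota\not\cong\biota$. Since Frobenius reciprocity preserves the inner product $\tr(x^*y)$, the components of $w'$ are again isometries with orthogonal ranges. As $d(\Theta\biota)=d(\biota\gamma)$, we see that $w'$ is unitary, and so is $u$.

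Unitarity and Eq.(\ref{action}) give $(1\otimes e^*)u=e^*\otimes1$, and then
$$(1\otimes\ev)(u\otimes1)(1\otimes u)=(1\otimes e^*)u(m\otimes1)=\ev\otimes1.$$
By Eq.(\ref{comm}) we have $u^*\coev=\coev$. Therefore
$$(1\otimes\ev)(u\otimes1)(1\otimes\coev)=(\ev\otimes1)(1\otimes u^*\coev)=1.\qedhere$$
\end{proof}

The integrality of the dimensions now determines the eigenvalues of $u$.

\begin{lemma}\label{involution}
We have $u^2=1$.
\end{lemma}

\begin{proof}
By Eq.(\ref{action}) and Eq.(\ref{natural}), the unitary $u$ interchanges $e\otimes1$ and $1\otimes e$. So it acts as an involution of trace $1$ on the complement of $\gamma_1^2$ in $\gamma^2$, and it preserves $\gamma_1^2$. Lemma \ref{unitary} gives $\tr(u)=n+1$, so the trace of $u$ on $\gamma_1^2$ is $n$.

The multiplication $m$ is non-zero on the summands $\id$ and $\gamma_1$ of $\gamma_1^2$. By Eq.(\ref{comm}), $u$ is the identity on both. On $\beta_i$ it is a scalar $c_i$ of modulus one. With $d_i=d(\beta_i)$, we get
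$$d_1c_1+d_2c_2=-1,\qquad d_1+d_2=n^2-n-1.$$
The $d_i$ are integers with odd sum, so
$$1\leq|d_1-d_2|\leq|d_1c_1+d_2c_2|=1.$$
Equality in the triangle inequality gives $c_2=-c_1$. Then $(d_1-d_2)c_1=-1$, so $c_1=\pm1$.
\end{proof}

Combining Lemma \ref{involution} with Eq.(\ref{action}), we obtain
\begin{equation}\label{second}
u(1\otimes m)=(m\otimes1)(1\otimes u)(u\otimes1).
\end{equation}

\subsection{The Yang--Baxter equation}
The product $\Theta^2$ in $\cC_N$ is the free right module $\gamma^2\gamma$, with left action determined by $(1\otimes u)(u\otimes1)$. We now show that this is the left action of type I.

\begin{lemma}\label{typeI}
The object $\Theta^2$ has type I.
\end{lemma}

\begin{proof}
Eq.(\ref{second}) says that $m\otimes1$ is a bimodule map $\Theta^2\to\Theta$. Together with $e\otimes1$, it makes $\Theta$ a $Q$-system in $\cC_N$. The C$^*$-algebra $(\id,\Theta)$ is two-dimensional, and its two minimal projections cut $\Theta$ into four corners. The off-diagonal corners are conjugate to each other and do not contain $\id$. They vanish, because $\rho$ occurs only once in $\Theta$. So one of the diagonal corners is a $Q$-system $\id\oplus\rho$. Since $d(\rho)>1$, we can write
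$$\rho^2\cong\id\oplus\rho\oplus\mu,$$
and it remains to show that $\mu$ has type I.

By Eq.(\ref{depth4}),
$$[\iota\rho^2]=[\iota]([\sigma]-1)[\rho]=[\iota]+[\iota\eta_{\tau_1}].$$
Thus $\iota\mu$ is the sum of the objects $\zeta_\lambda$ given by the representation $\Ind\tau_1-\lambda_1$ of $H$. This representation is the restriction of $S^{(n-2,2)}\oplus S^{(n-2,1,1)}$ from $S_n$, and its two summands have degrees $n(n-3)/2$ and $(n-1)(n-2)/2$. Suppose that $\mu$ contains $\eta_\tau$. Then $\Ind\tau$ is contained in this representation. In particular $\tau$ is non-trivial and $\dim\tau<n-2$.

If $G=M_{23}$, then $n=22$ and $K=PSL_3(4)$. This group has no non-trivial irreducible representation of degree less than $20$ \cite{Atlas}, a contradiction.

In the other cases $H$ is $4$-transitive, so both summands remain irreducible on $H$. Neither $(n-1)(n-2)/2$ nor the total degree $n^2-3n+1$ is divisible by $n$. Hence $\Ind\tau=S^{(n-2,2)}$ and $\dim\tau=(n-3)/2$, so $n$ is odd. For $G=M_{12}$ and $G=M_{24}$, this asks for an irreducible representation of $M_{10}$ of degree $4$, or of $M_{22}$ of degree $10$, and there is none \cite{Atlas}. Finally, let $K=S_{n-1}$ with $n\geq5$, or $K=A_{n-1}$ with $n\geq7$. Then $\tau$ is a constituent of
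$$\Res S^{(n-2,2)}=\tau_1\oplus S^{(n-3,2)}.$$
Both terms are irreducible, of degrees $n-2$ and $(n-1)(n-4)/2$, and neither degree equals $(n-3)/2$.
\end{proof}

By the uniqueness of the left action of type I, we get $u_{\gamma^2}=(1\otimes u)(u\otimes1)$. Applying Eq.(\ref{natural}) with $t=u$, we obtain
\begin{equation}\label{YB}
(1\otimes u)(u\otimes1)(1\otimes u)=(u\otimes1)(1\otimes u)(u\otimes1).
\end{equation}

\subsection{Identifying the group}
Let $\cP$ be the (not necessarily full) C$^*$-tensor subcategory of $\cC_M$ generated by $\gamma$ and the morphisms $m$, $e$, $u$, completed under direct sums and subobjects. By Lemma \ref{involution} and Eq.(\ref{action})--(\ref{YB}), the unitary $u$ defines a symmetry on $\cP$ for which $\gamma$ is commutative. Its twist is trivial by Lemma \ref{unitary}.

By \cite{DR}, we have $\cP\simeq\Rep L$ for a compact group $L$. The object $\gamma$ becomes a commutative C$^*$-algebra $C(\Omega)$ with $|\Omega|=q$, on which $L$ acts faithfully. So $L$ is a subgroup of $S_q$. Summing up, there is a dominant tensor functor
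$$\Phi:\Rep L\to\cC_M$$
taking the algebra $C(\Omega)$ to $\gamma$.

\begin{proof}[Proof of Theorem \ref{main2} in case $(3)$]
By \cite[Proposition 6.1]{BN}, the functor $\Phi$ is equivalent to the free module functor of a connected commutative separable algebra $B\in\cZ(\Rep L)$, and $d(B)=|L|/\Lambda$. By \cite[Theorem 3.5.1]{Dav}, such an algebra is induced from a subgroup $\Gamma\leq L$ and a twisted group algebra of a normal subgroup $\Delta$ of $\Gamma$. In particular, $d(B)=[L:\Gamma]|\Delta|$, and $B$ contains the subalgebra $C(L/\Gamma)$ with its symmetric half-braiding. Thus $\Phi$ factors as
$$\Rep L\to\Rep\Gamma\to\cC_M,$$
where the first functor is restriction, the second is dominant, and $|\Gamma/\Delta|=\Lambda=|G|$.

Tensor functors are faithful, so $\Gamma$ has at most $\dim(\id,\gamma^4)=15$ orbits on $\Omega^4$. This means that $\Gamma$ is $4$-transitive. The $4$-transitive groups of degree $q\geq6$ are $S_q$, $A_q$, $M_{11}$, $M_{12}$, $M_{23}$, and $M_{24}$ (see \cite[Chapter 7]{DM}). In each of them a non-trivial normal subgroup has index at most two. Hence $\Delta$ is trivial, and $\Rep\Gamma\to\cC_M$ is an equivalence. By Lemma \ref{recognition}, the subfactor comes from $\Gamma$. The groups in the list are distinguished by their degree and order, so $\Gamma$ is isomorphic to $G$ as a permutation group.
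\end{proof}

\begin{example}
For $G=M_{24}$ we have $n=23$, and the proof of Lemma \ref{involution} gives $d_1+d_2=505$ and $|d_1-d_2|=1$. So the principal graph alone already forces the dual even part to contain simple objects of dimensions $252$ and $253$. They are the non-trivial new summands of the symmetric and exterior squares of the $23$-dimensional representation of $M_{24}$.
\end{example}

\begin{thebibliography}{IMPPS}

\bibitem[BKLR]{BKLR} M. Bischoff, Y. Kawahigashi, R. Longo, and K.-H. Rehren, \emph{Tensor categories and endomorphisms of von Neumann algebras}, SpringerBriefs in Mathematical Physics 3, Springer, 2015.

\bibitem[BN]{BN} A. Brugui\`eres and S. Natale, Exact sequences of tensor categories, \emph{Int. Math. Res. Not.} (2011), 5644--5705.

\bibitem[C+]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

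\bibitem[Dav]{Dav} A. Davydov, Modular invariants for group-theoretical modular data. I, \emph{J. Algebra} 323 (2010), 1321--1348.

\bibitem[DM]{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[DPW]{DPW} J. Dong, S. Palcoux, and K. Wang, Grothendieck rings of near-Tambara--Yamagami fusion categories, arXiv:2610.35574.

\bibitem[DS]{DS} J. Dong and A. Schopieray, Near-integral fusion, arXiv:2407.15955.

\bibitem[DR]{DR} S. Doplicher and J. E. Roberts, A new duality theory for compact groups, \emph{Invent. Math.} 98 (1989), 157--218.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

\bibitem[Gol]{Gol} M. Goldman, On subfactors of factors of type II$_1$, \emph{Michigan Math. J.} 6 (1959), 167--172.

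\bibitem[GI]{GI} P. Grossman and M. Izumi, Drinfeld centers of fusion categories arising from generalized Haagerup subfactors, arXiv:1501.07679.

\bibitem[Hon]{Hong} J. H. Hong, Subfactors with principal graph $E_6^{(1)}$, \emph{Acta Appl. Math.} 40 (1995), 255--264.

\bibitem[Hup]{Hup} B. Huppert, Zweifach transitive, aufl\"osbare Permutationsgruppen, \emph{Math. Z.} 68 (1957), 126--150.

\bibitem[Izu92]{I92} M. Izumi, Goldman's type theorem for index 3, \emph{Publ. Res. Inst. Math. Sci.} 28 (1992), 833--843.

\bibitem[Izu00]{I00} M. Izumi, The structure of sectors associated with Longo--Rehren inclusions. I, \emph{Comm. Math. Phys.} 213 (2000), 127--179.

\bibitem[Izu22]{I22} M. Izumi, Group-subgroup subfactors revisited, arXiv preprint, 2022.

\bibitem[IK]{IK} M. Izumi and Y. Kawahigashi, Classification of subfactors with the principal graph $D_n^{(1)}$, \emph{J. Funct. Anal.} 112 (1993), 257--286.

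\bibitem[IMPPS]{IMPPS} M. Izumi, S. Morrison, D. Penneys, E. Peters, and N. Snyder, Subfactors of index exactly 5, \emph{Bull. Lond. Math. Soc.} 47 (2015), 257--269.

\bibitem[Jon]{Jones} V. F. R. Jones, Quadratic tangles in planar algebras, \emph{Duke Math. J.} 161 (2012), 2257--2295.

\bibitem[KY]{KY} H. Kosaki and S. Yamagami, Irreducible bimodules associated with crossed product algebras, \emph{Internat. J. Math.} 3 (1992), 661--676.

\bibitem[Lon]{Longo} R. Longo, A duality for Hopf algebras and for subfactors. I, \emph{Comm. Math. Phys.} 159 (1994), 133--150.

\bibitem[MPPS]{MPPS} S. Morrison, D. Penneys, E. Peters, and N. Snyder, Subfactors of index less than 5, Part 2: Triple points, \emph{Internat. J. Math.} 23 (2012), 1250016.

\bibitem[M\"ug]{Mug} M. M\"uger, On the structure of modular categories, \emph{Proc. London Math. Soc.} 87 (2003), 291--308.

\bibitem[Ost]{Ost} V. Ostrik, Pivotal fusion categories of rank 3, \emph{Mosc. Math. J.} 15 (2015), 373--396.

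\bibitem[Reu]{Reu} D. Reutter, Uniqueness of unitary structure for unitarizable fusion categories, \emph{Comm. Math. Phys.} 397 (2023), 37--52.

\bibitem[Sch]{Sch} P. Schauenburg, The monoidal center construction and bimodules, \emph{J. Pure Appl. Algebra} 158 (2001), 325--346.

\end{thebibliography}

\end{document}
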